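\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{ntn}[theorem]{Notation}
\newenvironment{restated}[1]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries Theorem #1.}]\itshape}{\end{trivlist}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Quadratic equations in many variables and EDT0L languages]{Quadratic
equations in any number of variables, the Heisenberg group and EDT0L languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quadratic Diophantine equations, equations in groups, EDT0L languages,
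nilpotent groups, reduction theory}
\subjclass[2020]{20F10, 20F18, 68Q45, 11D09, 11H55}

\begin{document}

\begin{abstract}
We prove that the integer solutions to a quadratic equation in any number of
variables form an EDT0L language, which can be computed from the equation. It
follows that the same is true of every single equation in the Heisenberg group,
and in any finitely generated group that is virtually class $2$ nilpotent with
a virtually cyclic commutator subgroup. Levine had proved these statements for
two integer variables and for one variable in the Heisenberg group. Both become
false for systems of equations.
\end{abstract}

\maketitle

\section{Introduction}

An equation in a class $2$ nilpotent group becomes a system of linear and
quadratic equations in integers once its variables are written in coordinates.
If the commutator subgroup is virtually cyclic, only one quadratic equation
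appears. Duchin, Liang and Shapiro \cite{DLS} combined this with Siegel's
algorithm for quadratic equations \cite{Siegel72} to decide the satisfiability
of single equations in these groups, and Levine \cite{LevineVirt} extended their
theorem to finite extensions. Satisfiability is undecidable for systems of
equations in the Heisenberg group \cite{DLS}, and for single equations in some
other class $2$ nilpotent groups \cite{Romankov}.

One can also ask for a finite description of all the solutions. Ciobanu, Diekert
and Elder \cite{CDE} found that in a free group the solutions form an EDT0L
language. The same class describes solutions in right-angled Artin groups
\cite{DJK}, hyperbolic groups \cite{CE} and virtually abelian groups \cite{EL}.

Much less is known for nilpotent groups. Levine \cite{Levine} proved that a
single equation with \emph{one} variable in the Heisenberg group $H(\Z)$ has an
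EDT0L solution language, constructible in non-deterministic space
$O(n^8(\log n)^2)$. He deduced this from the corresponding theorem for quadratic
equations with \emph{two} integer variables. This is the result recorded in the
survey \cite{CL}, and we know of no later extension. We remove the restriction
on the number of variables, for all the groups covered by the decidability
theorems above.

\begin{restated}{\ref{group_thm}}
Let $G$ be a finitely generated group that is virtually nilpotent of class at
most $2$ with a virtually cyclic commutator subgroup, and fix a normal form of
Mal'cev type for $G$. Let $\mathcal L$ be the solution language to a single
equation in $G$, with any number of variables. Then
\begin{enumerate}
\item The language $\mathcal L$ is EDT0L;
\item An EDT0L system for $\mathcal L$ can be computed from the equation;
\item If $G=H(\Z)$ with its Mal'cev normal form, and there is one variable, such
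a system is constructible in deterministic logarithmic space.
\end{enumerate}
\end{restated}

Part (3) is elementary. Parts (1) and (2) rest on the following theorem, whose
proof takes up most of the paper.

\begin{restated}{\ref{integer_thm}}
Let $f\in\Z[X_1,\ldots,X_n]$ have degree at most $2$, and let $P\subseteq\Z^n$
be Presburger definable. Then for any letters $a_i$ and words $u_i$,
\begin{enumerate}
\item The language
$\{u_0a_1^{x_1}u_1\cdots a_n^{x_n}u_n \mid x\in P,\ f(x)=0\}$ is EDT0L;
\item An EDT0L system for it can be computed from these data.
\end{enumerate}
\end{restated}

Emptiness is decidable for EDT0L systems. So this theorem contains Siegel's
decidability theorem, as well as that of Grunewald and Segal \cite{GS} for
solutions in positive integers; we use neither. The restriction to one equation
is necessary.

\begin{restated}{\ref{sharp_thm}}
There is a pair of quadratic equations in four integer variables, and there is a
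finite system of equations in $H(\Z)$, whose solution languages are not EDT0L.
\end{restated}

The difficulty, as in \cite{Levine}, is that an EDT0L system can add but cannot
subtract. We therefore look for a descent on the set of solutions in which every
step, read backwards in suitable coordinates, has non-negative coefficients. The
coordinates are linear forms that are positive on a small cone around the
solution, and the steps are symmetries of $f$ that map one such cone into
another. Reduction theory supplies these symmetries, except near rational
isotropic directions. There we use an infinite family of Eichler
transformations. Their coefficients involve a single quadratic form of smaller
rank, so by induction the family is itself EDT0L, and an EDT0L system is able to
apply all of its members.

Several ingredients have a history. Generating the zeros of a quadratic form by
finitely many matrices goes back to Berggren's tree of Pythagorean triples,
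which Cha, Nguyen and Tauber \cite{CNT} generalised to other ternary forms.
Obtaining a finite coding from local expansion and compactness is an idea of
Sullivan \cite{Sullivan}. The family of norms in Section \ref{symmetry_sec} is
the diagonal flow used to study rational approximation on quadrics, as in
\cite{FKMS}. The passage from groups to integers follows
\cite{DLS,KLZ,LevineVirt}. Our algorithm includes an exhaustive search, and we
obtain no complexity bound for equations with several variables.

Section \ref{prelim_sec} collects definitions. Section \ref{operations_sec}
develops operations on EDT0L sets of vectors, and Section \ref{symmetry_sec}
constructs the symmetries. We treat integer equations in Section
\ref{quadratic_sec}, group equations in Section \ref{group_sec}, and systems in
Section \ref{systems_sec}.

\begin{ntn}
The following conventions hold throughout.
\begin{enumerate}
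\item $\N=\{0,1,2,\ldots\}$, and $[g,h]=g^{-1}h^{-1}gh$;
\item $|\cdot|$ is the Euclidean norm of a vector or linear form, and
inequalities between vectors are taken coordinatewise;
\item The linear part of an affine map $g$ is $\bar g$;
\item For a letter $a$ and $x<0$, the word $a^x$ consists of $|x|$ copies of the
letter $a^{-1}$.
\end{enumerate}
\end{ntn}

\section{Preliminaries}\label{prelim_sec}

\subsection{Linear constraints}
A \emph{form} is an affine function on $\R^n$ with integer coefficients. An
affine map is \emph{$\N$-affine} if all of its coefficients lie in $\N$. An
\emph{$\N$-combination} of forms $\lambda_1,\ldots,\lambda_k$ is a form
$m_0+\sum m_i\lambda_i$ with $m_0,\ldots,m_k\in\N$.

A subset of $\Z^n$ is \emph{Presburger definable} if it is first-order definable
in $(\Z,+,<)$. Such a set is, effectively, a finite union of \emph{linear sets}
$a+\N u_1+\cdots+\N u_p$ \cite{GinsburgSpanier}. We use two more standard
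effective facts \cite{Schrijver}. The integer points of a rational polyhedral
cone form a finitely generated monoid. A non-empty rational polyhedron is the
sum of a polytope and its recession cone, and this cone is generated by finitely
many integer vectors.

\subsection{Normal forms}
The \emph{Heisenberg group} is
$H(\Z)=\langle a,b,c\mid c=[a,b],\ [a,c]=[b,c]=1\rangle$. Each element has a
unique expression $a^xb^yc^z$, its \emph{Mal'cev normal form}.

\begin{dfn}
A normal form \emph{of Mal'cev type} for a group $G$ consists of
$g_1,\ldots,g_k\in G$ and a Presburger definable set $P\subseteq\Z^k$, such that
each element of $G$ is represented by the word $g_1^{x_1}\cdots g_k^{x_k}$ for
exactly one $x\in P$.
\end{dfn}

The normal form given by a polycyclic generating sequence is of this type. So is
such a normal form for a finite index subgroup, followed by a coset
representative.

\subsection{Solution languages}
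An \emph{equation} in $G$ is an expression $w=1$ with
$w\in G*F(X_1,\ldots,X_n)$. A \emph{solution} is a tuple in $G^n$ at which $w$
evaluates to $1$. The \emph{solution language} of an equation, or of a finite
system, is the set of words $w_1\#\cdots\#w_n$ such that $w_1,\ldots,w_n$ are
the normal forms of the entries of a solution. For equations in integers it is
the set of words $a_1^{x_1}\#\cdots\#a_n^{x_n}$, where $x$ is a solution and the
$a_i$ are distinct letters.

\subsection{EDT0L languages}
An \emph{EDT0L system} consists of finite alphabets $\Sigma\subseteq\Sigma'$, a
start word over $\Sigma'$, and a regular language over a finite set of
endomorphisms of $(\Sigma')^*$, called the \emph{control}. It accepts the words
of $\Sigma^*$ that arise from the start word by applying, in order, the
endomorphisms of a control word. The languages accepted by such systems are
called \emph{EDT0L}. They are effectively closed under finite unions,
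homomorphic images and intersection with regular languages \cite{RS}.

\section{Operations on EDT0L sets}\label{operations_sec}

It is more convenient to work with vectors of exponents than with words. All
constructions in this section are effective.

\begin{dfn}
A \emph{machine} with $s$ registers is a finite directed graph with a start
vertex and a set of accept vertices, whose edges are labelled by $\N$-affine
maps $\N^s\to\N^s$. A \emph{run} is a path from the start vertex to an accept
vertex. Its \emph{output} is obtained by applying the labels in order to the
zero vector and keeping the first $k$ coordinates, where $k\le s$ is fixed. An
\emph{EDT0L set} is the set of outputs of a machine.
\end{dfn}

\begin{ex}
The solutions to $x_1x_4-x_2x_3=1$ in $\N^4$ are the products of the matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. They are the
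outputs of a machine with one edge that loads the identity matrix, followed by
two loops. This is the equation satisfied by the exponents of $a$ and $b$ in a
solution to $[X,Y]=c$ in $H(\Z)$.
\end{ex}

\begin{lem}\label{language_lem}
If $S\subseteq\N^k$ is an EDT0L set, then
$\{u_0a_1^{x_1}u_1\cdots a_k^{x_k}u_k\mid x\in S\}$ is an EDT0L language, for
any letters $a_i$ and words $u_i$.
\end{lem}

\begin{proof}
Let an edge labelled $x\mapsto Ax+b$ act on the letters $c_1,\ldots,c_s,\perp$
by
\begin{equation}\label{substitution}
c_j\mapsto c_1^{A_{1j}}\cdots c_s^{A_{sj}},\qquad
\perp\ \mapsto c_1^{b_1}\cdots c_s^{b_s}\perp.
\end{equation}
Along a run, the number of letters $c_j$ in the word derived from $\perp$ is the
value of register $j$. Take $k$ disjoint copies of these letters, and let each
edge act on all copies at once, fixing terminal letters. Start from
$u_0\perp_1u_1\cdots\perp_ku_k$ and use the runs as the control. Finish with an
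endomorphism that sends the $i$th copy of $c_i$ to $a_i$, for each $i$, and
erases the other non-terminal letters.
\end{proof}

Part (3) below uses the familiar device of following one marked letter through a
derivation; compare \cite{BCEZ}.

\begin{lem}\label{closure_lem}
Finite sets and $\N$ are EDT0L sets, and EDT0L sets are closed under
\begin{enumerate}
\item Finite unions and Cartesian products;
\item Images under polynomial maps with coefficients in $\N$;
\item Splitting a coordinate, which replaces $S$ by
$\{(x,p,q)\in\N^{k+1}\mid(x,p+q)\in S\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion and unions are clear. For products, run two machines in turn
on disjoint registers. For (2), keep a register for each monomial in the old
registers, up to the required degree. An $\N$-affine update of the old registers
induces an $\N$-affine update of the monomials, and a last edge writes down the
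polynomials.

For (3), consider the words derived from $\perp$ by \eqref{substitution}. The
new machine remembers one marked letter in its vertex, and counts the letters of
each kind to the left and to the right of it. Along each edge it chooses a
letter in the image of the marked letter as the new marked letter. The counts
are updated by $\N$-affine maps. Any position of the final word can end up
marked, by marking its ancestors. As this word ends in $\perp$, the number $p$
of letters $c_k$ to the left of the mark takes every value from $0$ to the value
of register $k$. Let $q$ count the remaining letters $c_k$.
\end{proof}

We identify an $\N$-affine map with its vector of coefficients. The next lemma
allows a machine to use infinitely many edge labels, as long as they form an
EDT0L set.

\begin{lem}\label{iteration_lem}
For $1\le i,j\le J$, let $S_i\subseteq\N^{k_i}$ be an EDT0L set, and let
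$\mathcal M_{ij}$ be an EDT0L set of $\N$-affine maps $\N^{k_j}\to\N^{k_i}$. Let
$S_1^*,\ldots,S_J^*$ be the smallest sets with $S_i\subseteq S_i^*$ and
$M(S_j^*)\subseteq S_i^*$ for all $M\in\mathcal M_{ij}$. Then each $S_i^*$ is an
EDT0L set.
\end{lem}

\begin{proof}
The machine first generates some $x\in S_j$ and remembers $j$. It may then
repeat the following. Put $x_0=1$ and choose $i$. Run the machine for
$\mathcal M_{ij}$, but instead of its register vector $z$ store the vectors
$x_pz$ for $0\le p\le k_j$. An update $z\mapsto Az+b$ becomes
$x_pz\mapsto A(x_pz)+x_pb$, which is $\N$-affine in the stored values. When the
run ends with output $M$, each coordinate of $M(x)$ is a sum of stored values.
Replace $x$ by $M(x)$ and $j$ by $i$, and clear the other registers.
\end{proof}

\section{Symmetries of a quadratic equation}\label{symmetry_sec}

In this section and the next, $f=Q+L+f(0)$ is an integer polynomial on $\R^n$,
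with $Q$ a quadratic form and $L$ linear. Put $B(u,v)=Q(u+v)-Q(u)-Q(v)$. We
write $R$ for the radical of $B$, call $n-\dim R$ the \emph{rank} of $f$, and
put $e^\perp=\{u\in\R^n\mid B(u,e)=0\}$. A vector $e$ is \emph{isotropic} if
$Q(e)=0$.

We begin with an affine version of the transformations of Eichler
\cite{Eichler}. For isotropic $e\in\Z^n$ and $w\in\Z^n\cap e^\perp$, define
\begin{align*}
y_e(v)&=f(v+e)-f(v)=B(v,e)+L(e),\\
E_{e,w}(v)&=v+y_e(v)w-\bigl(B(v,w)+L(w)+y_e(v)Q(w)\bigr)e.
\end{align*}
The coefficients of $E_{e,w}$ are integer affine functions of $(w,Q(w))$.

\begin{lem}\label{eichler_lem}
The map $E_{e,w}$ preserves $f$ and $y_e$, and has inverse $E_{e,-w}$. Suppose
that $v\in\Z^n$, $f(v)=0$, $y=y_e(v)\ne0$ and $|v-yw|\le A|y|$. Then, for a
constant $C$ depending only on $f$, $e$ and $A$,
\begin{enumerate}
\item The vector $v_0=E_{e,-w}(v)$ satisfies $|v_0|\le C|y|$;
\item The coefficients of $E_{e,w}$ are at most $C(1+|v|/|y|)$ in absolute
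value.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence is a direct calculation, using $B(e,e)=B(w,e)=0$ and
\[
f(v+\nu e)=f(v)+\nu y_e(v),\qquad
f(v+yw)=f(v)+y\bigl(B(v,w)+L(w)+yQ(w)\bigr).
\]
Write $v_0=v-yw+\nu e$. Then $0=f(v_0)=f(v-yw)+\nu y$, and $|f(v-yw)|\le Cy^2$.
So $|\nu|\le C|y|$, which gives (1). We have $|w|\le A+|v|/|y|$. Solving
$v=E_{e,w}(v_0)$ for the term $yQ(w)e$ now gives $|yQ(w)|\le C(|v|+|y|)$, and
(2) follows.
\end{proof}

Next we need some reduction theory. Let $B$ be non-degenerate on a real vector
space $U$. A \emph{majorant} is a Euclidean norm $\|\cdot\|$ on $U$ having an
orthonormal basis in which $B$ is diagonal with entries $\pm1$. It satisfies
$|B(u,v)|\le\|u\|\|v\|$. The following is a version of the finiteness theorem of
Hermite and Siegel \cite{Siegel40}; we prove the estimates that we need.

\begin{lem}\label{reduction_lem}
Let $\Lambda$ be a lattice in $U\ne0$ on which $B$ is integral, let $N\ge1$, and
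fix a norm $|\cdot|$ on $U$. There is a constant $C$ with the following
property. Let $\|\cdot\|$ be any majorant, and let $\mu$ be the length of a
shortest non-zero vector of $\Lambda$ for it. Then there is an automorphism
$\gamma$ of $(\Lambda,B)$, with $(\gamma-1)\Lambda\subseteq N\Lambda$, such that
\begin{enumerate}
\item $\|\gamma u\|\le C|u|/\mu$ for all $u\in U$;
\item If $\mu<1$, then $\|\gamma e\|=\mu$ for some isotropic $e\in\Lambda$ with
$|e|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be the rank of $\Lambda$, and $\Delta$ the absolute value of the
determinant of $B$ on $\Lambda$. We claim that $\Lambda$ has a basis with
$|B(b_i,b_j)|\le C$ and $\|b_i\|\le C/\mu$, in which $b_1$ is shortest and
isotropic if $\mu<1$. Here $C$ depends only on $m$ and an upper bound for
$\Delta$. We use induction on $m$.

The Euclidean dual of $\Lambda$ is isometric to its $B$-dual, which lies in
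$\Delta^{-1}\Lambda$ and so has minimum at least $\mu/\Delta$. By Mahler's
transference theorem, a lattice whose dual has minimum $\mu^*$ has a basis of
vectors of length $O_m(1/\mu^*)$ \cite[Chapters V and VIII]{Cassels}. This
proves the claim if $\mu\ge1$.

Let $\mu<1$, and let $e=b_1$ be a shortest vector. Then $|B(e,e)|<1$, so $e$ is
isotropic. Write $B(e,\Lambda)=k\Z$ with $k>0$. The form induced on
$\Lambda'=(\Lambda\cap e^\perp)/\Z e$ has determinant $\pm\Delta/k^2$. The
quotient norm is a majorant: if the inner product is written as $B(u,Jv)$, then
the Euclidean complement of $e$ in $e^\perp$ is the $B$-complement of
$\langle e,Je\rangle$, which is $J$-invariant. Each non-zero class in $\Lambda'$
has a representative whose component along $e$ has length at most $\mu/2$, so
the minimum of $\Lambda'$ is at least $\mu/2$. Apply induction to $\Lambda'$,
and lift the basis to vectors $b_2,\ldots,b_{m-1}$ of length $O(1/\mu)$.

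The hyperplane $B(\cdot,e)=k$ is at distance $k/\mu$ from the origin. By
rounding, it contains some $b_m\in\Lambda$ of length $O(1/\mu)$, which completes
a basis. All the numbers $B(b_i,b_m)$ are $O(\mu^{-2})$. Add multiples of $e$ to
$b_2,\ldots,b_m$ so as to make $|B(b_i,b_m)|\le k$ for all $i$. This changes
lengths by $O(1/\mu)$ and does not affect the other products. The claim follows.

The bases in the claim have finitely many possible Gram matrices and residues
modulo $N\Lambda$. Fix a reference basis for each combination that occurs, and
let $\gamma$ map the appropriate reference basis to $b_1,\ldots,b_m$.
\end{proof}

Now let $V\subseteq\R^n$ be a rational subspace, and suppose that the radical
$I$ of $B|_V$ is contained in $R$. Choose a rational subspace $U$ with
$V=U\oplus I$, put $\Lambda=U\cap\Z^n$, and let $\pi\colon\R^n\to U$ be the
$B$-orthogonal projection. A \emph{symmetry} is an affine bijection $\Phi$ of
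$\Z^n$ with $f\circ\Phi=f$ and $\Phi(v)-v\in V$ for all $v$. What matters in the
next result is that $C_0$ does not depend on $\xi$, $H$ or $\varepsilon$.

\begin{proposition}\label{contraction_prop}
There is a constant $C_0$ with the following property. Let $\xi\in V$ be
isotropic with $\pi\xi\ne0$, let $H$ be a finite set of linear forms that are
positive at $\xi$, and let $\varepsilon>0$. Then there is a symmetry $\Phi$ such
that, with $\xi'=\bar\Phi^{-1}\xi$ and $h'=h\circ\bar\Phi$, one of the following
holds.
\begin{enumerate}
\item[(i)] For all $h\in H$,
\[
|\xi'|<C_0|\pi\xi'|,\qquad|\xi'|<\varepsilon|\xi|,\qquad
|h'|\,|\xi'|<C_0h(\xi).
\]
\item[(ii)] There is a non-zero isotropic $e\in\Lambda$ with $|e|\le C_0$ such
that, for all $h\in H$ and all $u\in e^\perp$ with $|u|\le1$,
\[
|B(\xi',e)|<\varepsilon|\xi|,\qquad|h'|\,|B(\xi',e)|<C_0h(\xi),\qquad
|h'(e)|\,|B(\xi',u)|<C_0h(\xi).
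\]
\end{enumerate}
\end{proposition}

\begin{proof}
Constants $C$ in this proof depend only on $f$, $V$ and $U$. Choose $z_*\in U$
with $L=B(\cdot,z_*)$ on $U$, and $N\ge1$ such that $Nz_*\in\Lambda$ and
$N\pi(\Z^n)\subseteq\Lambda$. Then $f(v)$ is the sum of $Q(\pi v+z_*)$ and a
function of $v-\pi v$. So for each $\gamma$ as in Lemma \ref{reduction_lem}, the
map $v\mapsto v+(\gamma-1)(\pi v+z_*)$ is a symmetry. Let $a_1,\ldots,a_p$ be a
basis of $I\cap\Z^n$. For $w\in\Lambda$, the map $E_{a_j,-w}$ is a symmetry with
linear part $v\mapsto v+B(v,w)a_j$. By composing these, we find for any
$w_1,\ldots,w_p\in\Lambda$ a symmetry $\Phi$ with
\[
\bar\Phi v=\gamma\pi v+(v-\pi v)+\sum_jB(v,w_j)a_j.
\]

Put $\zeta=\pi\xi$ and write $\xi-\zeta=\sum\xi_ja_j$. The vector $\zeta$ is
isotropic. Choose an isotropic $\zeta^*\in U$ with $B(\zeta,\zeta^*)=1$, and a
majorant $\|\cdot\|$ on the $B$-complement of $\langle\zeta,\zeta^*\rangle$ in
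$U$. Decompose $z\in U$ accordingly as $z=z_+\zeta+z_0+z_-\zeta^*$. For $T\ge1$,
the formula
\[
\|z\|_T^2=T^{-2}z_+^2+\|z_0\|^2+T^2z_-^2
\]
defines a majorant, and $\|\zeta\|_T=1/T$. Let $\mu$ be the minimum of $\Lambda$
for it, and take $\gamma$ from Lemma \ref{reduction_lem}, together with $e$ if
$\mu<1$. Part (1) of that lemma implies $\mu\le C$. Choose $w_j\in\Lambda$ so
that $w_j'=w_j-\xi_j\gamma^{-1}\zeta^*$ has $|w_j'|\le C$. We show that the
resulting $\Phi$ works when $T$ is large.

For $v\in\R^n$, put $z=\gamma\pi v$. Since $z_+=B(v,\gamma^{-1}\zeta^*)$, we
have
\begin{equation}\label{error}
\bar\Phi v-z_+\xi=(z-z_+\zeta)+(v-\pi v)+\sum_jB(v,w_j')a_j.
\end{equation}
Since $\xi-\zeta\in R$, we also have
\begin{equation}\label{pairing}
B(\xi',v)=B(\xi,\bar\Phi v)=B(\zeta,z),\qquad\text{so}\qquad
|B(\xi',v)|\le\|z\|_T/T.
\end{equation}

Given $A>0$, any $z\in\Lambda$ with $\|z\|_T\le A/T$ lies in the finite set
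where $\|z\|_1\le A$. If $z$ is not parallel to $\zeta$, then $\|z\|_T$ has a
positive lower bound independent of $T$. So for large $T$, every $z\in\Lambda$
with $\|z\|_T\le A/T$ is parallel to $\zeta$.

Suppose first that $\zeta$ is parallel to a lattice vector. For large $T$ it
follows that $\mu<1$ and that $\gamma e$ is parallel to $\zeta$. By
\eqref{pairing}, $B(\xi',\cdot)$ vanishes on $e^\perp$, which contains $e$, and
(ii) holds.

Otherwise $T\mu\to\infty$. The right-hand side of \eqref{error} has norm
$O(\|z\|_T+|v|)$, with a constant that may depend on $\xi$ but not on $T$. As
$|z_+|\le T\|z\|_T$, for large $T$ we get
\[
|h'(v)|\le h(\xi)\,T\,\bigl(2\|z\|_T+\mu|v|\bigr)
\qquad(h\in H,\ v\in\R^n).
\]
Together with \eqref{pairing} and Lemma \ref{reduction_lem}(1), this gives
\[
|h'|\le Ch(\xi)T/\mu,\qquad|B(\xi',v)|\le C|v|/(T\mu).
\]
If $\mu<1$, then taking $v=e$ gives in addition $|h'(e)|\le Ch(\xi)T\mu$ and
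$|B(\xi',e)|\le\mu/T$. These four bounds imply (ii). If $\mu\ge1$, then
$|\pi\xi'|\le C/T$, because $B$ is non-degenerate on $U$. Taking $v=\xi'$ in
\eqref{error}, so that $z=\zeta$, gives
$\xi'-\pi\xi'=-\sum B(\pi\xi',w_j')a_j$. Hence $|\xi'|\le C|\pi\xi'|$, and (i)
follows.
\end{proof}

The last lemma of this section turns estimates of this kind into non-negative
coefficients.

\begin{lem}\label{atlas_lem}
Given $D\ge1$, one can compute $\delta_0>0$, $\rho>0$ and finite sets
$H_1,\ldots,H_J$ of integer linear forms such that
\begin{enumerate}
\item The cones
$\Omega_j=\{v\mid h(v)\ge\delta_0|v|\text{ for all }h\in H_j\}$ cover $\R^n$;
\item Suppose that $v\in\Omega_j$, $K\in\N$, and $g$ is a form with
\[
0<|\bar g|\,|v|\le D\bar g(v),\qquad g(0)\ge-K|\bar g|/\rho.
\]
Then $g$ is an $\N$-combination of the forms $h-K$, for $h\in H_j$.
\end{enumerate}
\end{lem}

We call these data a \emph{$D$-atlas}, and write $H_j-K$ for the tuple of forms
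in (2).

\begin{proof}
Cover the unit sphere by the interiors of finitely many rational polyhedral
cones $\sigma_j$, in each of which any two unit vectors are within distance
$1/D$. Let $H_j$ be a set of non-zero generators for the monoid of integer
linear forms that are non-negative on $\sigma_j$, and let $\rho$ bound their
norms. These generators are positive on the interior of $\sigma_j$, so (1) holds
for small $\delta_0$ by compactness. In (2) we have $v\in\sigma_j$, and hence
$\bar g\ge0$ on $\sigma_j$. Thus $\bar g=\sum m_hh$ with $m_h\in\N$ and
$\sum m_h\ge|\bar g|/\rho$. Now $g=\sum m_h(h-K)+\bigl(g(0)+K\sum m_h\bigr)$.
\end{proof}

\section{Quadratic equations in the ring of integers}\label{quadratic_sec}

For a finite tuple $\lambda$ of forms, put
$\Sol(f,\lambda)=\{v\in\Z^n\mid f(v)=0,\ \lambda(v)\ge0\}$. Our goal is the
following statement.

\begin{theorem}\label{set_thm}
The set $\lambda(\Sol(f,\lambda))$ is an EDT0L set, and a machine for it can be
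computed from $f$ and $\lambda$.
\end{theorem}

We use induction on the rank. Until the proof is complete, we fix $r\ge0$,
assume the theorem for all polynomials of rank less than $r$, in any number of
variables, and let $f$ have rank at most $r$.

\begin{dfn}
A subset $X\subseteq\Sol(f,\lambda)$ is \emph{covered} if we can compute an
EDT0L set $S$ with $\lambda(X)\subseteq S\subseteq\lambda(\Sol(f,\lambda))$.
\end{dfn}

Subsets and finite unions of covered sets are covered. So is the set of
solutions of norm at most a given bound, and we may therefore always assume that
$|v|$ is large. All constants and thresholds below are computable from the data,
except for $C_0$, which we deal with separately.

Let $\mathcal F$ be a set of integer affine maps that preserve $f$. Write
$\mathcal M(\mathcal F,\lambda,\lambda')$ for the set of $\N$-affine maps $M$
such that $\lambda\circ\Psi=M\circ\lambda'$ for some $\Psi\in\mathcal F$. Every
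such $M$ satisfies
\begin{equation}\label{sound}
M\bigl(\lambda'(\Sol(f,\lambda'))\bigr)\subseteq\lambda(\Sol(f,\lambda)).
\end{equation}

\begin{lem}\label{rank_lem}
Let $e\in\Z^n\setminus R$ be isotropic, and let $\Phi$ be an integer affine map
that preserves $f$. Then
\begin{enumerate}
\item For each $y\in\Z$, the set of $v\in\Sol(f,\lambda)$ with $y_e(v)=y$ is
covered;
\item If $\mathcal F=\{\Phi\circ E_{e,w}\mid w\in\Z^n\cap e^\perp\}$, then
$\mathcal M(\mathcal F,\lambda,\lambda')$ is an EDT0L set.
\end{enumerate}
\end{lem}

\begin{proof}
The radical of $B$ on the hyperplane $e^\perp$ contains $R\oplus\R e$, so $Q$
has rank at most $r-2$ there. For (1), parametrise the integer points of
$y_e=y$ and apply the induction hypothesis. For (2), membership of $M$ is
expressed by the existence of $w\in\Z^n\cap e^\perp$ and $s\in\Z$ with
$Q(w)-s=0$, subject to $M\ge0$ and linear equations in $(w,s,M)$. Write each
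linear equation as two inequalities, apply the induction hypothesis to $Q(w)-s$,
and project to $M$.
\end{proof}

The set $\mathcal M(\{\Phi\},\lambda,\lambda')$ is also EDT0L, being a finite
union of linear sets.

We first treat solutions that stay away from the radical.

\begin{dfn}
Let $\lambda=(\ell_1,\ldots,\ell_d,h_1,\ldots,h_k)$ and $\delta>0$. The set
\[
X=\{v\in\Sol(f,\lambda)\mid\dist(v,R)\ge\delta|v|,\
\bar h_i(v)\ge\delta|v|\text{ for }1\le i\le k\}
\]
is called a \emph{sector}, with \emph{sharp forms}
$\ell=(\ell_1,\ldots,\ell_d)$.
\end{dfn}

\begin{proposition}\label{sector_prop}
Every sector is covered.
\end{proposition}

We prove this by a second induction, on $d$. Fix $\ell$, and assume that all
sectors with fewer than $d$ sharp forms are covered. Put
$t=\bar\ell\colon\R^n\to\R^d$ and $V=\ker t$. In the next two lemmas, $X$ is any
sector with sharp forms $\ell$.

\begin{lem}\label{unfreeze_lem}
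For each $\delta'>0$, the set $\{v\in X\mid|t(v)|\ge\delta'|v|\}$ is covered.
\end{lem}

\begin{proof}
If $d=0$, the set is contained in $\{0\}$. Otherwise each large $v$ in it has
$|\bar\ell_i(v)|\ge\delta'|v|/d$ for some $i$, and $\ell_i(v)\ge0$ forces
$\bar\ell_i(v)>0$. So $v$ lies in one of $d$ sectors with $d-1$ sharp forms.
\end{proof}

\begin{lem}\label{terminal_lem}
Let $e\in(V\cap\Z^n)\setminus R$ be isotropic, and let $A\ge1$. Then the set of
$v\in X$ with $|y_e(v)|\le A(|t(v)|+1)$ is covered.
\end{lem}

\begin{proof}
Since $y_{-e}=-y_e$, it suffices to consider those $v$ with $y=y_e(v)\ge0$. By
Lemma \ref{rank_lem}(1), we may assume that $y>Y$, for a threshold
$Y\ge2A+2|L(e)|$ that we choose last. Then $|t(v)|\ge y/(2A)$ and $y\le C|v|$.
Constants $C$ in this proof are independent of $v$ and $Y$.

The point $(v/y,1/y)$ lies in the rational polyhedron
\[
\Pi=\{(p,\tau)\in\R^n\times[0,1]\mid B(p,e)+\tau L(e)=1,\
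t(p)+\tau\ell(0)\ge0\}.
\]
Its recession cone is generated by finitely many vectors $(u_j,0)$, where
$u_j\in\Z^n\cap e^\perp$ and $t(u_j)\ge0$. Write $(v/y,1/y)$ as a point of a
fixed polytope in $\Pi$ plus $\sum\alpha_j(u_j,0)$ with $\alpha_j\ge0$, and put
$w=\sum\lfloor\alpha_j\rfloor u_j$. Then
\begin{equation}\label{remainder}
t(w)\ge0,\qquad\ell(v-yw)\ge0,\qquad|v-yw|\le Cy.
\end{equation}
We can also arrange that $|t(v-yw)|\ge y/(4A)$. Indeed, if this fails then
$t(w)\ne0$, so some $j$ has $\alpha_j\ge1$ and $t(u_j)\ne0$. Replacing $w$ by
$w-u_j$ preserves \eqref{remainder} and, since $|t(u_j)|\ge1$, achieves the
lower bound.

Let $E=E_{e,w}$ and $v_0=E^{-1}(v)$. Lemma \ref{eichler_lem} gives
$|v_0|\le Cy$. As $t(e)=0$, we have $\ell(v_0)\ge0$ and $|t(v_0)|\ge y/(4A)$.
Also $B(v_0,e)=y-L(e)\ge y/2$. Hence there is a fixed $\delta'>0$ with
\begin{equation}\label{target}
|t(v_0)|\ge\delta'|v_0|,\qquad\dist(v_0,R)\ge\delta'|v_0|,\qquad
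|v_0|\ge\delta'y.
\end{equation}

Let $g=h_i\circ E$. Its coefficients are at most $C|v|/y$ in absolute value, by
Lemma \ref{eichler_lem}. So $\bar g(v_0)=h_i(v)-g(0)\ge\delta|v|/2$ when $Y$ is
large. It follows that
\[
0<|\bar g|\,|v_0|\le C\bar g(v_0),\qquad|g(0)|\le C|\bar g|.
\]
The same inequalities hold for $g=y_e$. Take a $C$-atlas and an integer
$K\ge C\rho$, put $\lambda_j=(\ell,H_j-K)$, and increase $Y$ so that
$\delta_0\delta'Y\ge K$.

Choose $j$ with $v_0\in\Omega_j$. Then $v_0\in\Sol(f,\lambda_j)$. By Lemma
\ref{atlas_lem}, the forms $h_i\circ E$ and $y_e$ are $\N$-combinations of
$\lambda_j$. So are the forms $\ell_i\circ E=\ell_i+\bar\ell_i(w)y_e$. Thus
$\lambda(v)=M(\lambda_j(v_0))$ for some $M$ in the set
$\mathcal M_j=\mathcal M(\{E_{e,w'}\mid w'\in\Z^n\cap e^\perp\},
\lambda,\lambda_j)$.

By \eqref{target} and Lemma \ref{unfreeze_lem}, the vectors $v_0\in\Omega_j$
that arise are covered for $\lambda_j$, say by $S_j$. The set
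$\{M(x)\mid1\le j\le J,\ M\in\mathcal M_j,\ x\in S_j\}$ is EDT0L by Lemmas
\ref{rank_lem} and \ref{closure_lem}. It contains each $\lambda(v)$ under
consideration, and it lies in $\lambda(\Sol(f,\lambda))$ by \eqref{sound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sector_prop}]
Let $I$ be the radical of $B|_V$. If $I\not\subseteq R$, choose
$e\in(I\cap\Z^n)\setminus R$. Then $e$ is isotropic and $B(\cdot,e)$ vanishes on
$V$. So for some $A$ we have $|y_e(v)|\le A(|t(v)|+1)$ for all $v$, and Lemma
\ref{terminal_lem} covers $X$. We may therefore assume that $I\subseteq R$, and
use $U$, $\pi$ and $C_0$ from Proposition \ref{contraction_prop}.

\smallskip\noindent\emph{Step 1: choosing coordinates.}
Let $C_2\ge1$ be the constant produced in Step 3. It depends only on $f$, $t$,
$U$ and $C_0$. Since $V\cap\ker\pi=I\subseteq R$, the distance from $v$ to $R$
is $O(|\pi v|+|t(v)|)$. By Lemma \ref{unfreeze_lem}, there is $C_1\ge C_2$ such
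that it suffices to cover the $v\in X$ with $|v|\le C_1|\pi v|$. Take a
$D$-atlas, where $D\ge C_2$ and $D\ge|\bar h_i|/\delta$ for all $i$, and put
\[
\varepsilon=C_2^{-1}\min\{1/2,\ \delta_0/(4\rho)\}.
\]
For an integer $K\ge1$, define
\[
\lambda_j=(\ell,H_j-K),\qquad
X_j=\{v\in\Sol(f,\lambda_j)\cap\Omega_j\mid|v|\le C_1|\pi v|\}.
\]
As $\pi(R)=0$, each $X_j$ lies in a sector with sharp forms $\ell$. Each large
$v\in X$ with $|v|\le C_1|\pi v|$ lies in some $X_j$. If $K$ is large, Lemma
\ref{atlas_lem} shows that $\lambda$ is an $\N$-affine function of $\lambda_j$
for any such $j$. So it is enough to cover all the $X_j$, for one sufficiently
large $K$.

\smallskip\noindent\emph{Step 2: a finite list of symmetries.}
For $\theta\ge0$, consider the compact set
\[
\Xi_j(\theta)=\{\xi\in\Omega_j\mid|\xi|=1,\ C_1|\pi\xi|\ge1,\
|t(\xi)|\le\theta,\ |Q(\xi)|\le\theta\}.
\]
Apply Proposition \ref{contraction_prop} to each $\xi\in\Xi_j(0)$, with $H=H_j$.
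For fixed $\Phi$ and $e$, conditions (i) and (ii) are open and homogeneous in
$\xi\in\R^n$. By compactness, there are $\theta>0$ and a finite list
$\mathcal S$ of symmetries $\Phi$ and pairs $(\Phi,e)$ such that, for every $j$,
each $\xi\in\Xi_j(\theta)$ satisfies (i) or (ii) with $H=H_j$ for a member of
$\mathcal S$. Let $\mathcal F$ consist of the listed maps $\Phi$, together with
the maps $\Phi\circ E_{e,w}$ for listed pairs $(\Phi,e)$ and
$w\in\Z^n\cap e^\perp$. Nothing in this step depends on $K$.

\smallskip\noindent\emph{Step 3: descent.}
We claim that there is a constant $C'$, independent of $K$, with the following
property. For every $K$ there is a covered set $X_j^0\subseteq X_j$ such that
each $v\in X_j\setminus X_j^0$ can be written as $\Psi(v_0)$, where
$v_0\in\Z^n$, $\Psi\in\mathcal F$ and $\ell\circ\Psi=\ell$, with
\begin{equation}\label{size}
|v_0|\le C_2|\pi v_0|,\qquad K/\delta_0\le|v_0|\le C_2\varepsilon|v|,
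\end{equation}
and such that $g=h\circ\Psi$ satisfies, for all $h\in H_j$,
\begin{equation}\label{margin}
|\bar g|\,|v_0|\le C_2\bar g(v_0),\qquad\bar g(v_0)\ge\delta_0|v|/2,\qquad
|g(0)|\le C'|v|/|v_0|.
\end{equation}
In proving this, constants $C$ depend only on $f$, $t$, $U$ and $C_0$. Constants
$C'$ may also depend on the atlas and on $\mathcal S$.

By Lemma \ref{unfreeze_lem}, we may assume that $v$ is large and that
$|t(v)|<\theta|v|$. Since $Q(v)=-L(v)-f(0)$, we then have
$v/|v|\in\Xi_j(\theta)$. Take the corresponding member of $\mathcal S$, and put
$v_1=\Phi^{-1}(v)$ and $h'=h\circ\bar\Phi$. Note that $v_1-\bar\Phi^{-1}v$ is
bounded, while $h(v)\ge\delta_0|v|$.

In case (i), take $\Psi=\Phi$ and $v_0=v_1$. Here $g(0)$ is bounded and
$|v_0|\ge|v|/C'$. So for large $v$, the inequalities in (i) give \eqref{size}
and \eqref{margin}, provided that $C_2\ge4C_0$.

In case (ii), put $y=y_e(v_1)$. For large $v$, the inequalities in (ii) give
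\begin{equation}\label{cusp}
|y|\le2\varepsilon|v|,\qquad|h'|\,|y|\le2C_0h(v),\qquad
|h'(e)|\,|B(v_1,u)|\le2C_0h(v)|u|\quad(u\in e^\perp).
\end{equation}
The vector $\bar\Phi e$ is an isotropic integer vector in $V\setminus R$, and
$y=y_{\bar\Phi e}(v)$. By Lemma \ref{terminal_lem}, we may assume that
$|y|>A(|t(v)|+1)$, where $A\ge1+2|L(e)|$ is as large as we wish. Then
$|t(v_1/y)|\le1$ and $|B(v_1/y,e)|\le2$. As $e$ ranges over the finite set of
integer vectors with $|e|\le C_0$, the point $v_1/y$ is within distance $C$ of
some $w\in V\cap e^\perp\cap\Z^n$. Put
\[
E=E_{e,w},\qquad v_0=E^{-1}(v_1),\qquad\Psi=\Phi\circ E.
\]
Since $e,w\in V$, we have $\ell\circ\Psi=\ell$. Lemma \ref{eichler_lem} gives
$|v_0|\le C|y|$. Conversely, $|y|\le2|B(v_0,e)|\le C|\pi v_0|$, because
$e\in U$. Thus \eqref{size} holds when $A$ is large. The same lemma gives
$|g(0)|\le C'|v|/|y|$. This implies the last inequality of \eqref{margin}. For
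large $A$ it also implies that $\bar g(v_0)=h(v)-g(0)$ lies between $h(v)/2$ and
$2h(v)$, which gives the middle one.

It remains to bound $|\bar g|$. Write an arbitrary unit vector as
$p=\beta v_0+u$, with $u\in e^\perp$. Then $\beta=B(p,e)/B(v_0,e)$, so
$|\beta|\le C/|y|$ and $|u|\le C$. We have $\bar Eu=u-B(u,w)e$. Also
$yB(u,w)=B(u,v_1)-B(u,v_0)$, since $v_1-v_0-yw\in\R e$. Therefore
\[
y\,\bar g(p)=y\beta\,\bar g(v_0)+y\,h'(u)-h'(e)B(u,v_1)+h'(e)B(u,v_0).
\]
The first term is at most $Ch(v)$ in absolute value. So are the other three, by
\eqref{cusp} and the bound $|h'(e)B(u,v_0)|\le C|h'||y|$. Hence
$|\bar g|\,|v_0|\le C|\bar g|\,|y|\le Ch(v)\le C\bar g(v_0)$. The claim follows,
with $C_2$ the largest of the constants $C$ and $4C_0$.

\smallskip\noindent\emph{Step 4: iteration.}
Fix $K\ge4\rho C'/\delta_0$, large enough for Step 1. Let $v=\Psi(v_0)$ be as in
Step 3, and choose $j'$ with $v_0\in\Omega_{j'}$. By \eqref{size}, we have
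$v_0\in X_{j'}$ and $0<|v_0|\le|v|/2$. By \eqref{margin},
$|\bar g|\ge\delta_0|v|/(2|v_0|)\ge2\rho$. Hence
\[
|g(0)|\le\frac{2C'}{\delta_0}|\bar g|\le\frac{K|\bar g|}{2\rho},
\qquad\text{and so}\qquad g(0)-K\ge-\frac{K|\bar g|}{\rho}.
\]
Lemma \ref{atlas_lem} shows that $g-K$ is an $\N$-combination of $H_{j'}-K$.
Thus $\lambda_j(v)=M(\lambda_{j'}(v_0))$ for some $M$ in
$\mathcal M_{jj'}=\mathcal M(\mathcal F,\lambda_j,\lambda_{j'})$, which is an
EDT0L set by Lemma \ref{rank_lem}.

Let $S_j$ cover $X_j^0$, and form the EDT0L sets $S_j^*$ of Lemma
\ref{iteration_lem}. Induction on $|v|^2$ shows that
$\lambda_j(X_j)\subseteq S_j^*$, and \eqref{sound} shows that
$S_j^*\subseteq\lambda_j(\Sol(f,\lambda_j))$. So each $X_j$ is covered.

\smallskip\noindent\emph{Step 5: effectiveness.}
We used Proposition \ref{contraction_prop} only to reach the conclusion of Step
2. Given any positive integer as a candidate for $C_0$, we can compute the data
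of Step 1, taking all constants rational. Given also a finite list $\mathcal S$
and a rational $\theta>0$, we can check that the listed $\Phi$ and $e$ are of
the required kind. The conclusion of Step 2 is then a first-order statement
about real numbers, and is decidable \cite{Tarski}. We search through all
triples $(C_0,\mathcal S,\theta)$ until this conclusion holds. The search ends,
by Step 2.
\end{proof}

To handle directions in the radical, we need to generate the values of $f$ as
well as its zeros.

\begin{lem}\label{graph_lem}
Suppose that $R$ contains no non-zero vector $v\ge0$. Then
$\{(v,f(v))\mid v\in\N^n,\ f(v)\ge0\}$ is an EDT0L set.
\end{lem}

\begin{proof}
The non-negative orthant is the union of finitely many rational polyhedral cones
$\sigma$, each of one of the following types.
\begin{enumerate}
\item[(a)] $Q(v)<0$ for all non-zero $v\in\sigma$.
\item[(b)] $B(v,v')>0$ for all non-zero $v,v'\in\sigma$.
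\item[(c)] There are $u\in\Z^n$ and a rational $\varepsilon>0$ such that every
non-zero $v\in\sigma$ satisfies $Q(v-\varepsilon|v|u)<0$, and $B(v-\tau u,u)>0$
for $0\le\tau\le\varepsilon|v|$.
\end{enumerate}
Indeed, each unit vector $\eta\ge0$ has a relative neighbourhood of type (a),
(b) or (c), according as $Q(\eta)$ is negative, positive or zero. In the last
case choose $u$ with $B(\eta,u)>0$, which is possible as $\eta\notin R$.
Compactness gives a finite family, and one can be found by search. For each
$\sigma$, we produce an EDT0L subset of the desired set that contains all its
points with $v\in\sigma$ large.

In type (a) there are no such points. In type (b), let $u_1,\ldots,u_p$ be
non-zero generators of $\sigma\cap\Z^n$. For any $N$, each large
$v\in\sigma\cap\Z^n$ equals $a+\sum n_iu_i$, where $n_i\in\N$ and $a$ is a sum
of $N$ generators. If $N$ is large, then $f(a+\sum n_iu_i)$ is a polynomial in
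the $n_i$ with coefficients in $\N$. Apply Lemma \ref{closure_lem}(2).

In type (c), put $p(v,m)=B(v-\tfrac m2u,u)+L(u)$. This is a form in $(v,m)$, and
\[
f(v)=f(v-mu)+m\,p(v,m).
\]
Let $F(v,m,s)=f(v-mu)-s$, which has the same rank as $f$, and let
$\lambda=(v,m,s,p)$. Suppose that $v\in\sigma\cap\Z^n$ is large and $f(v)\ge0$.
Let $m\in\N$ be least with $f(v-(m+1)u)<0$, and put $s=f(v-mu)$. By (c), $m$
exists, $m<\varepsilon|v|$ and $p(v,m)\ge0$. Moreover,
$0\le s<f(v-mu)-f(v-(m+1)u)=O(|v|)$. Thus $(v,m,s)\in\Sol(F,\lambda)$.

The linear form $B(v-mu,u)$ vanishes on the radical of $F$, and at the points
just constructed it is at least a fixed positive multiple of $|(v,m,s)|$. So
these points lie in a sector for $F$, with all forms of $\lambda$ sharp. Cover
it using Proposition \ref{sector_prop}, and take the image under
$(v,m,s,p)\mapsto(v,s+mp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{set_thm}]
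The set $\{v\in\Z^n\mid\lambda(v)\ge0\}$ is a finite union of linear sets, and
on each of them $\lambda$ is an $\N$-affine function of the parameters. An
affine substitution does not increase the rank. So it suffices to show that
$\{v\in\N^n\mid f(v)=0\}$ is an EDT0L set.

Suppose that $R$ contains a non-zero $e\in\N^n$. Each $v\in\N^n$ can be written
as $v'+me$, where $m\in\N$, $v'\in\N^n$ and $v_i'<e_i$ for some $i$. We have
$f(v)=f(v')+mL(e)$. Fixing $i$ and the value of $v_i'$, in finitely many ways,
removes one variable from $f$ at the cost of a new variable that occurs
linearly. By repeating this, we reduce to equations
\[
F(v)+\sum_{i=1}^pc_im_i=0\qquad(v\in\N^{n'},\ m\in\N^p),
\]
where $F$ has rank at most $r$ and its radical contains no non-zero
non-negative vector.

By symmetry, we need only treat the solutions with $\sum c_im_i\le0$. The
vectors $m\in\N^p$ with this property form a finitely generated monoid. In terms
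of its generators, the equation becomes $F(v)=\sum\kappa_jn_j$ with
$\kappa_j\in\N$. Variables $n_j$ with $\kappa_j=0$ are unconstrained, and we
drop them. If none remain, the solutions to $F(v)=0$ in $\N^{n'}$ form a sector,
and Proposition \ref{sector_prop} applies.

Otherwise let $\kappa=\prod\kappa_j$. Fix the residues of $v$ modulo $\kappa$
and of each $n_j$ modulo $\kappa/\kappa_j$, and let $v'$ and $n_j'$ be the
quotients. Either there are no solutions with these residues, or division by
$\kappa$ gives an equation $F'(v')=\sum n_j'$, where $F'$ is an integer
polynomial with the same radical as $F$. Its solution set is obtained from the
set in Lemma \ref{graph_lem} by repeatedly splitting the last coordinate, so it
is EDT0L by Lemma \ref{closure_lem}(3). All the substitutions made were
$\N$-affine, and the induction is complete.
\end{proof}

\begin{theorem}\label{integer_thm}
Let $f\in\Z[X_1,\ldots,X_n]$ have degree at most $2$, and let $P\subseteq\Z^n$
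be Presburger definable. Then for any letters $a_i$ and words $u_i$,
\begin{enumerate}
\item The language
$\{u_0a_1^{x_1}u_1\cdots a_n^{x_n}u_n \mid x\in P,\ f(x)=0\}$ is EDT0L;
\item An EDT0L system for it can be computed from these data.
\end{enumerate}
\end{theorem}

\begin{proof}
Split $\Z^n$ into closed orthants. After changing the signs of some variables
and inverting the corresponding letters, we may assume that $P\subseteq\N^n$.
Then $P$ is a finite union of images of sets $\N^p$ under $\N$-affine maps.
Substitute each of these maps into $f$, and apply Theorem \ref{set_thm} and
Lemmas \ref{closure_lem} and \ref{language_lem}.
\end{proof}

\section{From group equations to integer equations}\label{group_sec}

The reduction in this section is essentially that of \cite{DLS,LevineVirt},
stated for exponent equations as in \cite{KLZ}.

\begin{lem}\label{exponent_lem}
Let $G$ be a finitely generated group that is virtually nilpotent of class at
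most $2$ with a virtually cyclic commutator subgroup. Consider an equation
\[
h_0u_1^{x_{i_1}}h_1\cdots u_p^{x_{i_p}}h_p=1,
\]
with constants $h_j,u_j\in G$ and integer unknowns $x_1,\ldots,x_n$. Its
solution set is, effectively, a finite union of sets $\{x\in P\mid f(x)=0\}$,
where $P$ is Presburger definable and $f$ is an integer polynomial of degree at
most $2$.
\end{lem}

\begin{proof}
Finitely generated nilpotent groups are virtually torsion-free. So $G$ has a
torsion-free normal subgroup $N$, of finite index $m$ and class at most $2$,
with $[N,N]$ cyclic. Fix the residues $r_i$ of the $x_i$ modulo $m$, and write
$x_i=mx_i'+r_i$. Each $u_j^m$ lies in $N$. Moving the constants to the right, by
conjugation, puts the equation in the form
$v_1^{x'_{i_1}}\cdots v_p^{x'_{i_p}}=h$ with $v_j\in N$. If $h\notin N$ there
are no solutions.

The elements of $N$ that have a non-trivial power in $[N,N]$ form a central
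cyclic subgroup $\langle c\rangle$, and $N/\langle c\rangle$ is free abelian. If
$c=1$, the equation is a linear system. Otherwise Mal'cev coordinates identify
$N$ with $\Z^q\times\Z$, with multiplication
\[
(\alpha,z)(\alpha',z')=(\alpha+\alpha',\ z+z'+\beta(\alpha,\alpha'))
\]
for a bilinear map $\beta$. Then
$(\alpha,z)^x=\bigl(x\alpha,\ xz+\binom x2\beta(\alpha,\alpha)\bigr)$. So the
equation amounts to $q$ linear equations and one equation of degree at most $2$
in the $x_i'$. Substitute $x_i'=(x_i-r_i)/m$ and clear denominators.
\end{proof}

\begin{theorem}\label{group_thm}
Let $G$ be a finitely generated group that is virtually nilpotent of class at
most $2$ with a virtually cyclic commutator subgroup, and fix a normal form of
Mal'cev type for $G$. Let $\mathcal L$ be the solution language to a single
equation in $G$, with any number of variables. Then
\begin{enumerate}
\item The language $\mathcal L$ is EDT0L;
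\item An EDT0L system for $\mathcal L$ can be computed from the equation;
\item If $G=H(\Z)$ with its Mal'cev normal form, and there is one variable, such
a system is constructible in deterministic logarithmic space.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace each variable by a word $g_1^{x_1}\cdots g_k^{x_k}$, with its own
unknown exponents. This gives an equation as in Lemma \ref{exponent_lem}, and
being in normal form is a Presburger condition on the exponents. Parts (1) and
(2) follow from Theorem \ref{integer_thm}.

For (3), let $w=h_0X^{\epsilon_1}h_1\cdots X^{\epsilon_p}h_p$ be a word of
length $n$, where $\epsilon_i=\pm1$. Moving each occurrence of $X$ to the left
gives
\[
w(X)=X^\sigma\,w(1)\,[g,X],\qquad\sigma=\sum_i\epsilon_i,\qquad
g=\prod_i(h_0\cdots h_{i-1})^{\epsilon_i}.
\]
The Mal'cev exponents of $w(1)$, and the exponents of $a$ and $b$ in $g$, are
$O(n^2)$ and can be computed in logarithmic space. Write $X=a^xb^yc^z$. If
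$\sigma\ne0$, then $x$, $y$ and $z$ are determined in turn by linear equations.
So there is at most one solution, which has polynomial length and is computable
in logarithmic space.

Let $\sigma=0$. There are no solutions unless $w(1)$ is central. In that case
$z$ is arbitrary, and the equation reads $\alpha x+\beta y=\gamma$, with
coefficients $O(n^2)$. Put $\Theta=|\alpha|+|\beta|+|\gamma|+1$, and call
$(x,y)$ \emph{small} if $|x|,|y|\le\Theta$. Each solution in a closed quadrant
is the sum of a small solution and of small solutions to $\alpha x+\beta y=0$,
all in that quadrant. To see this, suppose that $|x|>\Theta$; the case
$|y|>\Theta$ is symmetric. If $\alpha=0$, subtract $(\sgn x,0)$. Otherwise
$\alpha x$ and $\beta y$ have opposite signs and $|y|\ge|\alpha|$, so we can
subtract $(|\beta|\sgn x,|\alpha|\sgn y)$.

For each choice of signs of $x$, $y$ and $z$, we therefore have a two-vertex
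machine for $(|x|,|y|,|z|)$. Its initial edges load the small solutions. Its
loops add a small homogeneous solution or increase $|z|$ by $1$. These edges,
and the endomorphisms of Lemma \ref{language_lem}, can be listed in logarithmic
space.
\end{proof}

The proof of (1) and (2) is unchanged if the exponents in the normal forms of
the variables are also required to satisfy a Presburger formula. For example, we
may impose linear conditions on the lengths of these normal forms.

\section{Systems of equations}\label{systems_sec}

We finish by showing that neither theorem extends to systems. The \emph{Parikh
vector} of a word lists the number of occurrences of each letter. The following
pumping property is a consequence of standard facts about matrices.

\begin{lem}\label{pumping_lem}
An infinite EDT0L language has an unbounded sequence of Parikh vectors, indexed
by $k$, in which each coordinate is eventually zero or is asymptotic to
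$Ck^p\rho^k$ for some $C>0$, $p\in\N$ and $\rho\ge1$.
\end{lem}

\begin{proof}
Take a deterministic automaton for the control, and let its state also record
which letters occur in the current word. Index coordinates by pairs consisting
of a state and a letter. We obtain non-negative integer matrices $A_\phi$ and
$P$, and a non-negative vector $u$, such that $PA_{\phi_m}\cdots A_{\phi_1}u$ is
the Parikh vector of the derived word if the derivation is accepted, and is zero
otherwise. Delete the indices that never contribute to any of these products.

The matrices $A_\phi$ generate an infinite semigroup. By \cite{MZ}, a finitely
generated semigroup of matrices over a field is finite if each of its elements
has finitely many distinct powers. So some product $A$ has a fixed entry of
$A^k$ unbounded. Since every remaining index contributes, there are products
$A'$ and $A''$ such that $PA'A^kA''u$ is unbounded. By Perron--Frobenius theory,
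each entry of $A^k$ has the stated asymptotic form on each residue class of $k$
modulo a suitable integer. Choose a class on which the sequence is unbounded.
\end{proof}

\begin{theorem}\label{sharp_thm}
There is a pair of quadratic equations in four integer variables, and there is a
finite system of equations in $H(\Z)$, whose solution languages are not EDT0L.
\end{theorem}

\begin{proof}
Consider the equations
\begin{equation}\label{two_pell}
(x_1+x_2)^2-2x_3^2=1,\qquad(2x_1+x_2)^2-3x_4^2=1,
\end{equation}
and let $W$ be the set of pairs $(x_1,x_2)\in\N^2$ that extend to solutions. Put
$\alpha=3+2\sqrt2$ and $\beta=2+\sqrt3$. By the theory of Pell's equation,
$(x_1,x_2)\in\N^2$ lies in $W$ if and only if
\[
x_1+x_2=\tfrac12(\alpha^m+\alpha^{-m}),\qquad
2x_1+x_2=\tfrac12(\beta^n+\beta^{-n})
\]
for some $m,n\in\N$. No positive power of $\alpha$ is a power of $\beta$. So
there are infinitely many $(m,n)$ with $1.1<\beta^n/\alpha^m<1.9$, and $W$ is
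infinite.

Suppose that $W$ is the set of Parikh vectors of an EDT0L language, and take the
sequence from Lemma \ref{pumping_lem}. Along it, $x_1+x_2$ and $2x_1+x_2$ tend
to infinity, and for both the ratio of consecutive terms tends to the same limit
$\rho$. The corresponding exponents $m$ and $n$ must then eventually increase by
constant amounts $p,q>0$, with $\alpha^p=\rho=\beta^q$. This is impossible.

If the solution language to \eqref{two_pell} were EDT0L, we could restrict to
$x_1,x_2\ge0$ and erase all letters except $a_1$ and $a_2$. This would give an
EDT0L language whose set of Parikh vectors is $W$.

In $H(\Z)$, take variables $A_i$ and $B_i$ for $1\le i\le4$, with the equations
$[A_i,a]=[B_i,b]=[A_iB_i,ab]=1$. These say that $A_i\in a^{x_i}\langle c\rangle$
and $B_i\in b^{x_i}\langle c\rangle$ for a common integer $x_i$. Add two more
variables $S_1$ and $S_2$, and the equations
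\begin{align*}
[A_1A_2,B_1B_2][A_3,B_3]^{-2}&=c,&S_1&=[A_1,b],\\
[A_1^2A_2,B_1^2B_2][A_4,B_4]^{-3}&=c,&S_2&=[A_2,b]^{-1}.
\end{align*}
They express \eqref{two_pell}, together with $S_1=c^{x_1}$ and $S_2=c^{-x_2}$.
Intersect the solution language with the regular set of words in which $c$
occurs only in the entry for $S_1$, and $c^{-1}$ only in the entry for $S_2$.
Then erase all other letters. The set of Parikh vectors of the result is $W$, so
the solution language is not EDT0L.
\end{proof}

\end{document}
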